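# Stability of Solitary Waves in Collisionless Plasmas: The Adlam–Allen Model at All Physical Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Adlam–Allen (AA) model of a cold magnetized plasma has solitary waves at every speed between once and twice the Alfvén speed. Their stability over this whole range was conjectured in 2020. We prove the conjecture: each wave is orbitally and asymptotically stable under arbitrary small perturbations of finite energy. The main step is an explicit transformation that removes the neutral modes from the linearized problem. For the transformed system we find a weighted identity that excludes nonzero eigenvalues on the imaginary axis at all these speeds. We also show that the Cauchy problem is globally well posed in the energy space. No small-amplitude assumption or numerical computation is used.

## I. Introduction

In 1958, Adlam and Allen found a solitary wave that travels across a magnetic field in a cold collisionless plasma [1,2]. In units of the Alfvén speed, it has positive density exactly when its speed satisfies $1<c<2$. As $c\to2$, the peak field approaches three times the background and the peak density diverges. Allen, Frantzeskakis, Karachalios, Kevrekidis and Koukouloyannis [3] returned to this model and connected it to the Korteweg–de Vries (KdV) equation. Guided by simulations and by the monotonicity of the momentum, they conjectured that the waves are stable for all $1<c<2$. They also raised the question of well-posedness. Later studies treated wave interactions [4], dispersive shocks [5], and local existence and breakdown in Eulerian variables [6,7]. To our knowledge, stability has not been proved at any speed.

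The difficulty is that the model carries waves in both directions. The Hessian of the energy–momentum functional therefore has infinitely many directions of each sign, and the usual momentum criterion does not apply. For related two-way models, spectral stability has been proved at small amplitude by perturbation from KdV. Examples are the Boussinesq [8], Green–Naghdi [9], Euler–Poisson [10,11] and Benney–Luke [12] equations. The recent Euler–Poisson results [13,14] also concern small waves. The restriction is not merely technical, since Ref. [10] gives numerical evidence that large ion-acoustic waves become unstable.

Our aim is to settle the conjecture of Ref. [3] on its full range. We show that a perturbation of size $\epsilon$ in the energy norm stays of size $O(\epsilon)$ for all positive times, modulo translation. Near the wave and ahead of it, the solution converges to a solitary wave of nearby speed. The precise statement is Theorem 2.

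Several tools come from earlier work. Exponential weights are due to Pego and Weinstein [15]. Transforming a linearized problem before applying a virial identity follows Martel [16] and Kowalczyk, Martel and Muñoz [17], and linearized Bäcklund maps play a similar role in integrable models [18]. The passage from linear to nonlinear stability adapts Refs. [12,19,20]. The new ingredients are the transformation of Sec. II D and the identity and inequality of Secs. II E and II F.

One remark on applicability is needed. We use the Lagrangian form of the model, as in Ref. [3], which makes sense for either sign of the inverse density $R$. We do not claim that $R$ stays positive. It can reach zero even for data of small energy, and the Eulerian description then breaks down [7].

The paper is organized as follows. Section II treats the model and analyzes the eigenvalue problem. Section III deduces linear and nonlinear stability. Section IV contains our conclusions.

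## II. The model and its analytical consideration

### A. Presentation of the AA model

We scale the background values of $R$ and of the magnetic field $B$ to one. With $r=R-1$ and $\Pi=(B^2-1)/2$, the model is

$$r_t=U_x,\qquad U_t=-\Pi_x,\qquad B_{xx}=RB-1. \tag{1}$$

We write $\Psi=(r,U)$. The solitary wave $\Psi_c(x-ct)$ is given by [1,3]

$$B_c=1+\frac{2(c^2-1)}{1+c\cosh\kappa x},\qquad r_c=-\frac{\Pi_c}{c^2},\qquad U_c=-cr_c,\qquad \kappa=\sqrt{1-c^{-2}}. \tag{2}$$

Throughout, $1<c<2$, $\varepsilon=1/c$ and $\delta=1-\varepsilon$. Define an odd, increasing angle $\varphi(x)$ by $B_c+1=2c\cos\varphi$, and put $C=\cos\varphi$, $S=\sin\varphi$. Then $\varphi'=C-\varepsilon$. We use the abbreviations

$$\sigma=1-\frac{\varepsilon}{C},\quad E=1-\sigma,\quad X=S^2,\quad Y=\sigma X,\quad g=2\sigma S,\quad T=(1+\sigma)S,\quad J=1+\sigma+2Y. \tag{3}$$

They satisfy $R_c=1-2C^2\sigma$ and

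$$S'=C^2\sigma,\qquad \sigma'=\sigma(g-T),\qquad T'=\sigma J-gT,\qquad J'=\sigma S(6\sigma-2X-J). \tag{4}$$

### B. Fundamental properties of the AA model

#### 1. Energy and global solutions

Let $\mathcal X=H^{-1}\times L^2$, with norm $\|\cdot\|$. For $B=e^q$, the last equation of (1) becomes

$$r=e^{-q}-1+q_{xx}+q_x^2. \tag{5}$$

We consider states with $q\in H^1$. For these,

$$\int(f_x^2+Rf^2)\,dx=\int\left[B^2\big((f/B)_x\big)^2+f^2/B\right]dx. \tag{6}$$

Hence $G=(-\partial_x^2+R)^{-1}:H^{-1}\to H^1$ is bounded in terms of $\|q\|_{H^1}$. Since $B=1-Gr$, a Neumann series shows that $q$ is analytic in $r$ on a ball of $H^{-1}$. The radius and the Lipschitz constant depend only on $\|q\|_{H^1}$. Thus (1) is an ordinary differential equation in $\mathcal X$.

Multiplying the time derivative of (5) by $\Pi$ gives

$$\mathcal E_t+\left[\Pi\,(U-q_{xt})\right]_x=0,\qquad \mathcal E=\tfrac12U^2+\tfrac12q_x^2+\cosh q-1. \tag{7}$$

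The conserved energy $H=\int\mathcal E\,dx$ is the Lagrangian form of the one used in Ref. [7]. In the variable $q$ it controls $\|q\|_{H^1}+\|U\|_{L^2}$, so local solutions continue indefinitely. We have obtained:

**Proposition.** *Every datum $(q,U)\in H^1\times L^2$ generates a unique solution of (1) in $C^1(\mathbb R;H^1\times L^2)$, and $H$ is conserved.*

The same calculation shows that $\Psi_t=\mathcal JH'(\Psi)$, where

$$\mathcal J=\begin{pmatrix}0&\partial_x\\ \partial_x&0\end{pmatrix},\qquad H'=(-\Pi,U),\qquad H''=\operatorname{diag}(K,1),\qquad K=BGB.$$

In particular, $H''$ is coercive on $\mathcal X$.

#### 2. Weighted estimates

Set

$$\theta=\sqrt{2\delta/3},\qquad \alpha=\theta/2,\qquad \|Z\|_\alpha=\|e^{\alpha x}Z\|. \tag{8}$$

Note that $2\alpha<\kappa$. By (6), $-\partial_x^2+R_c\ge1/(2c-1)>4\alpha^2$. This operator is affine in $r$. So $-\partial_x^2+R-4\alpha^2$ is uniformly coercive on a neighborhood $\mathcal N$ of the segment $[0,\Psi_c]$ and its translates.

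Call a smooth positive weight $\varpi$ admissible if $|\varpi'|\le2\alpha\varpi$. Testing the equation for $Gf$ with $\varpi^2Gf$, after truncating $\varpi$ if necessary, gives $\|\varpi Gf\|_{H^1}\lesssim\|\varpi f\|_{H^{-1}}$. The derivatives of $B$ with respect to $r$ are built from $G$ and from products $H^1\cdot H^{-1}\subset H^{-1}$. Therefore, on $\mathcal N$,

$$\|\varpi H''Z\|_{H^1\times L^2}\lesssim\|\varpi Z\|,\qquad \|\varpi_1\varpi_2H'''[Z,\tilde Z]\|_{H^1\times L^2}\lesssim\|\varpi_1Z\|\,\|\varpi_2\tilde Z\|, \tag{9}$$

whenever $\varpi,\varpi_1,\varpi_2$ and $\varpi_1\varpi_2$ are admissible.

### C. The linearized problem

In the frame of the wave, perturbations evolve under

$$\mathcal A=c\,\partial_x+\mathcal JH''(\Psi_c), \tag{10}$$

which we consider in the space $\mathcal X_\alpha$ with norm $\|\cdot\|_\alpha$. The map $\partial_x:L^2_\alpha\to H^{-1}_\alpha$ between the correspondingly weighted spaces is invertible. We may therefore write the perturbations of $r,U,B$ as $\rho',cV,ch$, with $\rho\in L^2_\alpha$. An eigenvalue $\lambda=c\nu$ gives a solution in $H^1_\alpha$ of

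$$\rho'=\nu\rho-V,\qquad V'=\nu V+\big[(2C-\varepsilon)h\big]',\qquad h''=R_ch+(2C-\varepsilon)\rho'. \tag{11}$$

At $\nu=0$ this reduces to $h''=[R_c-(2C-\varepsilon)^2]h$, whose solutions in $L^2_\alpha$ are the multiples of $B_c'$. Differentiating the profile equation in $c$ gives $\mathcal A\,\partial_c\Psi_c=-\Psi_c'$. This Jordan chain stops, because $H'(\Psi_c)$ annihilates the range of $\mathcal A$, while

$$\langle H'(\Psi_c),\partial_c\Psi_c\rangle=c\,\frac{d}{dc}\left[4c\int_{|\varphi|<\arccos\varepsilon}C^2(C-\varepsilon)\,d\varphi\right]>0.$$

Thus zero has algebraic multiplicity two at every speed.

### D. Removal of the neutral modes

Let $\nu\neq0$, and put $A=(h+Sh')/C$ and $P=(h'+Sh)/C$. Then $(2C-\varepsilon)h=(1+\sigma)A-TP$, and (4) and (11) give

$$A'=JP-gA+T\rho',\qquad P'=EA+gP+(1+\sigma)\rho',\qquad(\sigma A-TP)'=-T(A+\rho'). \tag{12}$$

Now define

$$y=\frac{A-V}{\nu},\qquad b=A-T(y+\rho),\qquad p_0=P-\sigma(y+\rho),\qquad z_0=\rho+\frac{TP-\sigma A}{\nu}. \tag{13}$$

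By (11) and (12), $W:=y'=T(y+\rho)-V$ and $z_0'=\rho'+T(y+\rho)$. It follows that $\nu y=W+b$ and

$$b'=Jp_0-gb-TW,\qquad (p_0-z_0)'=Eb+gp_0-\sigma W,\qquad z_0'-\nu z_0=W-Tp_0+\sigma b.$$

Finally, set $z=z_0-TW/J$, $j=p_0-z_0-gb/J$ and $p=z+j$. We arrive at

$$y'=W,\qquad \nu y=W+b,\qquad b'=Jp,\qquad z'=\nu z+nW+lb,\qquad j'=mb-lW, \tag{14}$$

where

$$l=\frac{T'}{J}=\sigma-\frac{2Y(1+\sigma)}{J},\qquad m=E+\frac{g^2}{J}-\Big(\frac gJ\Big)',\qquad n=1-\frac{T^2}{J}-\Big(\frac TJ\Big)'. \tag{15}$$

All the new unknowns lie in $H^1_\alpha$. If they all vanish, then $\rho'=-T\rho$ and $V=T\rho$, so $\nu\rho=0$ and the eigenfunction is zero. Every nonzero eigenvalue therefore gives a nontrivial solution of (14).

### E. A weighted identity

Introduce

$$s=\theta J,\quad a=\varepsilon C,\quad \eta=\frac{g}{2s},\quad \hat a=a(1-\eta),\quad \tau=\frac l\theta,\quad \Delta=\frac{a(J-1)}{s},\quad d=\frac{n-a}{s},\quad k=1-l-m,$$

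so that $\hat a=a+a'/s$. Consider

$$\mathcal Q=|z|^2+a|W|^2+a\left(|y|^2+2\operatorname{Re}y\bar j\right)+2\theta\operatorname{Re}\bar b\,(j+gb/J).$$

We differentiate using (14) and its consequence $W'=\nu W-Jp$. The result is

$$\mathcal Q'+s\mathcal Q=s\Phi+2\operatorname{Re}\nu\left[|z|^2+a|W|^2+a(1-l)|y|^2\right].$$

Here, with $\beta=b/J$, $\Phi$ is the Hermitian extension of the real form

$$\begin{aligned}\Phi={}&p^2+j^2+\hat aW^2+2(EJ+g^2+gs)\beta^2+2(\tau+2g)p\beta+2(s-\tau)j\beta-2lW\beta\\&-2(\Delta-d)pW-2d\,jW+\hat a(y^2+2yj)-2(ak/\theta)\,y\beta.\end{aligned} \tag{16}$$

The weight $\exp\int_0^xs$ is comparable to $e^{2\alpha x}$. Integrating against it, we obtain

$$\int e^{\int_0^xs}\,s\,\Phi\,dx\le0\qquad\text{if }\operatorname{Re}\nu\ge0. \tag{17}$$

For imaginary $\nu$, (14) also gives $\operatorname{Re}\bar y(W+b)=0$. We will therefore need $\Phi$ to be positive only on the two subspaces $y=0$ and $W=-b$.

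On $y=0$, take $\beta=1$ and $W=w$, and minimize over $p$ and $j$. The minimum is $f(w)=\Gamma-2\Lambda w+a_*w^2$. With $u=\tau+g$ and $\xi=2u-s$, its coefficients are

$$\begin{gathered}\Gamma=J(2E-\theta^2J)+2u(s-u)=2+2\sigma-(s-g)^2-2u^2,\\ \Lambda=\Lambda_0+d\xi,\qquad\Lambda_0=l-\Delta(\tau+2g),\qquad a_*=\hat a-(\Delta-d)^2-d^2.\end{gathered} \tag{18}$$

So positivity on $y=0$ is equivalent to

$$a_*>0,\qquad\Gamma a_*>\Lambda^2. \tag{P1}$$

For the second subspace, put $e=\tau-Jd$, $\tilde u=g+e$ and $D=J\Delta$. Then $f(-J)=F+\hat aJ^2$, where

$$F=2+2\sigma-(\tilde u+D)^2-(s-\tilde u)^2-g^2-2gD. \tag{19}$$

Minimizing over $p$, $y$ and $j$ shows that positivity on $W=-b$ is equivalent to

$$0<\hat a<1,\qquad F>\hat a\left(\frac{M^2}{1-\hat a}-J^2\right),\qquad M=s-e+\frac{k}{\theta(1-\eta)}. \tag{P2}$$

### F. Positivity of the quadratic form

We now prove (P1) and (P2) for every $x$ and every $1<c<2$. The decimal constants are bounds for explicit elementary functions, rounded in the safe direction. We write $v=J-1$, $\tilde\sigma=\max(1-3\sigma,0)$ and $Y_0=Y/\theta^2$.

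#### 1. Bounds on the coefficients

Since $1/2<\varepsilon=CE$,

$$\sigma\le\delta=\tfrac32\theta^2<\tfrac12,\qquad X\le3\theta^2,\qquad X\le1-\frac1{4E^2},\qquad a\ge\frac1{4E}\ge\sigma. \tag{20}$$

Also $\sigma\le2\delta\,(1-1/(2C))$, and $(3-2C^2)(1-1/(2C))\le0.65$. Writing $1-C=\delta\omega^2$ with $0\le\omega<1$, we have $Y=\delta^2\omega^2(1-\omega^2)(1+1/C)$ and $C\ge1-\omega^2/2$. These facts give

$$v\le1.3\,\delta,\qquad Y\le0.6\,\delta^2,\qquad Y_0\le\min(0.9\,\delta,\,3\sigma). \tag{21}$$

Combine (21) with $Y\le3\sigma/4$, $\sqrt2|g|\le v$ and $av=\sigma E(1-X)(1+2X)\le9\sigma E/8$. We find

$$\begin{gathered}s\le0.953,\quad|g|\le0.46,\quad v/s\le0.683,\quad|\eta|\le0.242,\quad\Delta^2\le0.275\,a,\\2\Delta|g|\le1.052\,\sigma E,\qquad0.6|g|\le D\le1.378\sqrt\sigma\,E,\qquad|g|D\le0.896\,\sigma E.\end{gathered} \tag{22}$$

For example, $\Delta^2/a=(av)(v/\theta^2)/J^2\le1.95\cdot9\sigma E/[8(1+\sigma)^2]$. Since $8Y\le1+\sigma$, we also have $\sigma-2Y\le l\le\sigma-1.6Y$.

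Evaluating (15) with (4), and setting $Q=Y(6+2X+4X^2)/J$, gives

$$n-a=\frac{Y}{J^2}\big[(1+\sigma)(5\sigma-1)-4Y(1+\sigma-XE)\big], \tag{23}$$

$$\theta e=\frac{\sigma}{J^2}\Big[(1+\sigma)\big(1+\sigma-X(1+3\sigma)\big)+4Y^2-4X^3\sigma E\Big], \tag{24}$$

$$k=\frac{2\sigma^2}{J}(1+2X^2-Q),\qquad k-\theta e=\frac\sigma J(EQ-a). \tag{25}$$

*Bounds on $d$.* In (23), use $0\le4Y(1+\sigma-XE)\le\sigma(1+\sigma)^2/E$ and the identity $(1-5\sigma)E+\sigma(1+\sigma)=(1-2\sigma)(1-3\sigma)$. They yield

$$-Y\tilde\sigma/J^2\le n-a\le2\sigma Y.$$

Since $Y/\theta\le0.613\,v$, $\sigma\ge0.4\,v$ and $2\sigma Y\le av$, it follows that

$$-d\le\min(0.091\,\tilde\sigma,\ 0.055),\qquad d\le\Delta. \tag{26}$$

Consequently,

$$a_*\ge(0.725-\eta)\,a\ \text{ if }d\ge0,\qquad a_*\ge(0.585-\eta)\,a\ \text{ if }d<0. \tag{27}$$

*Bounds on $e$.* By (20), $X\le\frac34-\frac12\sigma-\frac34\sigma^2$. Hence $1+\sigma-X(1+3\sigma)\ge3/16$, whereas

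$$\frac{4X^3\sigma E}{1+\sigma}\le\frac{27}{16}\,\sigma\exp(-4\sigma)<0.16.$$

Together with $4Y^2\le2Y(1+\sigma)$, this shows that

$$0\le\theta e\le\sigma(1-X). \tag{28}$$

In particular $l\ge n-a$. We deduce

$$l\,(\Delta/\theta-1)\le0.075\,\tilde\sigma. \tag{29}$$

For $l\ge0$, this follows from $l\le\sigma$ and $\Delta/\theta\le27E/[16(1+\sigma)]$. For $l<0$, it follows from $-l\le Y\tilde\sigma/J^2$ and $Y\le0.3\,v$.

*Bounds on $M$.* We have $k\ge0$, since $Q\le2X^2+6Y$. Moreover,

$$1.32k-\theta e=\frac\sigma J\left[(1-1.64\sigma)Q+1.28\,\sigma X^2+0.64\sigma-a\right].$$

The first term contributes at most $0.924\,Y$. The remaining terms have a nonpositive sum, because $a-0.64\sigma\ge0.16$ and $\sigma X^2\le0.1125$. As $1/(1-\eta)\le1.32$, we obtain

$$-\theta/2\le M\le\theta\,(J+Y_0). \tag{30}$$

*Bounds on $u$.* Maximize over $S$ in $u\le\sigma(1-1.6X)/\theta+2\sigma|S|$, and likewise in $u-s$. This gives

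$$u\le\frac\sigma\theta+\frac{\sigma\theta}{1.6}\le\min\big(1.8125\,\theta,\ 1.48\sqrt\sigma\big),$$

$$u-s\le\theta\left(\frac12-\frac32\theta^2+\frac{1.5\,\theta^2}{1.6+2\theta^2}\right)\le\theta\,(0.53-0.9\,\theta^2)\le0.16.$$

In particular $\xi\le1.21$. If $u\ge0$, then $-1\le\xi/s\le(2+\sigma/4)/(1+\sigma)$, and so

$$2u(u-s)\le0.29,\qquad d\xi\le1.5\,Y\qquad(u\ge0). \tag{31}$$

Finally, concavity in $J\in[1+\sigma,1.65]$ gives

$$J(2E-\theta^2J)\ge\min\left\{\tfrac13(1+\sigma)(5-7\sigma),\ 1.65\,(1.45-2\sigma)\right\}\ge1.66-1.84\,\sigma. \tag{32}$$

The minimum exceeds $1.18$ when $\sigma\le1/3$.

#### 2. The first condition

**Ahead of the crest ($S\ge0$).** Here $\tau\ge\sqrt3\,\sigma(1-2S)$, so $u\ge0$ and $\tau+2g\ge\sqrt3\,\sigma$. By (31) and (32), $\Gamma\ge0.45$, and $\Gamma\ge0.89$ if $\sigma<1/3$.

Since $\sqrt3\,\Delta\ge3\sigma/4$, (31) gives $\Lambda\le\sigma(1-3\sigma/4)$. A positive $\Lambda$ therefore satisfies $\Lambda^2\le0.2\,a$. In the other direction, (20), (22) and (29) give

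$$-\Lambda_0\le1.052\,\sigma E+0.075\,\tilde\sigma\le0.4\sqrt a.$$

It remains to bound $-d\xi$. We use (27) in each of three cases.

- If $\sigma\ge1/3$, then $d\ge0$ and $X\le7/16$. Thus $u\ge\sigma[\sqrt3(1-2X)+2S]\ge1.5\sigma>s/2$, and $d\xi\ge0$. Hence $\Lambda^2\le0.2\,a<0.45\cdot0.483\,a\le\Gamma a_*$.
- If $\sigma<1/3$ and $d\ge0$, then $-d\xi\le2\sigma Y\le0.164\sqrt a$. Hence $\Lambda^2\le0.32\,a<0.89\cdot0.483\,a\le\Gamma a_*$.
- If $\sigma<1/3$ and $d<0$, then $-d\xi\le0.055\cdot1.21\le0.134\sqrt a$. Hence $\Lambda^2\le0.286\,a<0.89\cdot0.343\,a\le\Gamma a_*$.

**Behind the crest ($S\le0$).** If $u\ge0$, then $u\le\sigma/\theta$ implies $2u(u-s)\le\sigma(1-2\sigma)$. By (32), $\Gamma\ge0.74$.

For $u<0$, we use

$$|g|\le\bar g:=\tfrac34\sigma+\tfrac43Y,\qquad l\ge l_1:=(35\sigma-50Y-1)/36.$$

A negative $l$ forces $X>1/2$, and then $1/\theta<2.27$. Therefore

$$-u\le\bar u:=\max\{0,\ \bar g-\sqrt3\,l_1,\ \bar g-2.27\,l_1\}.$$

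Put $\Gamma_1=2+2\sigma-(J/\sqrt3+\bar g)^2$, so that $\Gamma\ge\Gamma_1-2\bar u^2$. As functions of $(\sigma,Y)$, $\bar u$ is convex, while $\Gamma_1$ and $\Gamma_1-2\bar u^2$ are concave. By (21), $(\sigma,Y)$ lies in the polygon with the following vertices.

| $(\sigma,Y)$ | $(0,0)$ | $(0.2,0.15)$ | $(0.35,0.15)$ | $(0.5,0.075)$ | $(0.5,0)$ |
|---|---|---|---|---|---|
| $\bar u\le$ | 0.064 | 0.445 | 0.283 | 0 | 0 |
| $\Gamma_1\ge$ | 1.66 | 0.92 | 0.69 | 0.96 | 1.45 |
| $\Gamma_1-2\bar u^2\ge$ | 1.65 | 0.52 | 0.53 | 0.96 | 1.45 |

For either sign of $u$, we conclude that

$$\Gamma\ge\max(0.52,\ 1.48\,\sigma),\qquad\Gamma_1\ge0.69,\qquad-\xi\le1.85. \tag{33}$$

We next show that $\Lambda_0\le\sigma+0.06\,\tilde\sigma$. If $l<0$, then $\Delta<0.342<\theta$, so $\Lambda_0\le1.052\,\sigma E$, which suffices. If $l\ge0$, then

$$\Lambda_0/\sigma\le(1-1.6X)(1-\sqrt3\,\Delta)+4\Delta|S|.$$

The right side is affine in $\Delta\in[0,\,0.683(1-X)E]$. At the left endpoint it is at most $1$. At the right endpoint it is at most

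$$(1-1.6X)\,[1-1.18E(1-X)]+1.052E.$$

This expression is affine in $E$. It is below $1$ at $E=1/2$ and $E=2/3$, and below $1.16$ at $E=1$. The claim follows.

We can now show that

$$|\Lambda|\le\sigma+0.24\,\tilde\sigma.$$

If $\tau+2g\ge0$, then $u\ge0$, and (31) gives $\Lambda\le\sigma$. Otherwise $u<|g|<s/2$, so $\xi<0$ and $d\xi\le0.091\cdot1.85\,\tilde\sigma$. This proves the upper bound.

For the lower bound, write $-\Lambda=l(\Delta/\theta-1)-2\Delta|g|-d\xi$. If $d>0$, then $\tau>0$ by (28), so $-d\xi\le2\sigma Y+2\Delta|g|$. If $d\le0$, then $-d\xi\le0.111\,\tilde\sigma$. In both cases (29) gives $-\Lambda\le0.3\,\sigma+0.19\,\tilde\sigma$.

Since $\eta\le0$, (27) and (33) finish the argument. For $\sigma\ge1/3$,

$$\Lambda^2\le\sigma a<1.48\,\sigma\cdot0.725\,a\le\Gamma a_*.$$

For $\sigma<1/3$,

$$\Lambda^2\le4E(0.24+0.28\sigma)^2a\le\tfrac8{27}a<0.52\cdot0.585\,a\le\Gamma a_*.$$

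This proves (P1).

#### 3. The second condition

We have $1-a=\delta(1+\varepsilon\omega^2)\ge\delta+Y/2$. So (30) and the Cauchy–Schwarz inequality give

$$\frac{M^2}{1-a}\le\frac23\,\frac{(J+Y_0)^2}{1+Y_0/3}\le\frac23J^2+2Y_0^2. \tag{34}$$

The function $F$ is concave in $\tilde u$. It is therefore enough to bound it at the endpoints of an interval containing $\tilde u$.

**Ahead of the crest.** Here $0<\hat a\le a<1$, so it suffices to prove

$$F+\hat a\,(J^2/3-2Y_0^2)>0.$$

By (21), the second term is nonnegative, and it exceeds $0.053$ when $\sigma\ge1/3$.

By (28), we may take $\tilde u=g$ as the lower endpoint. There,

$$2-F=D^2-2\sigma+(s-g)^2+2g^2+4gD\le0+0.909+0.896<2.$$

If $\sigma\ge1/3$, then $\tilde u\le u$. We take $\min(1.48\sqrt\sigma,\ s+0.16)$ as the upper endpoint. It differs from $s$ by at most $0.16$, so there

$$2-F\le\sigma\left[(1.48+1.378E)^2-2\right]+0.16^2+0.46^2+0.448<2.05.$$

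If $\sigma<1/3$, then (28) gives $\tilde u\le\min(1.5\sqrt\sigma,\ s+\sqrt{\sigma/6})$, which we take as the upper endpoint. Since $s-1.5\sqrt\sigma\le(1-2\sigma)/\sqrt3$, we have $(s-\tilde u)^2\le\frac13-\frac56\sigma$ there. Also $g^2+2gD\le0.6$. Hence

$$2-F\le\sigma\left[(1.5+1.378E)^2-\tfrac{17}6\right]+\tfrac13+0.6<1.95.$$

Thus (P2) holds for $S\ge0$.

**Behind the crest.** Since $|S|\le\sqrt3\,\theta\omega$,

$$a|\eta|\le\sqrt3\,\varepsilon\delta\,\omega(1-\omega^2)\le0.6\,\varepsilon\delta\,(1+\omega^2/2)\le0.6\,\varepsilon(1-a).$$

It follows that

$$1-\hat a\ge(0.4+0.6\,\delta)(1-a)\ge0.4\,\delta. \tag{35}$$

Using (34), $J\le1+1.3\delta$ and $Y_0\le0.9\delta$, we obtain

$$\frac{M^2}{1-\hat a}-J^2\le\frac{J^2(4/15-0.6\,\delta)+1.62\,\delta^2}{0.4+0.6\,\delta}\le\frac23.$$

It remains to show that $F>2/3$. By (28), $-|g|\le\tilde u\le\sqrt{3\sigma/2}$.

At the upper endpoint, $(s-\tilde u)^2\le1/3$ and $g^2-2|g|D\le0$. Thus

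$$2-F\le\sigma\left[(1.225+1.378E)^2-2\right]+\tfrac13<1.23.$$

At the lower endpoint, $F$ is concave in $D\in[0.6|g|,\sqrt{2\sigma}]$. For $D=0.6|g|$ we have $F\ge\Gamma_1\ge0.69$. For $D=\sqrt{2\sigma}$, the bound $g^2\le0.6\,\sigma$ gives

$$2-F\le s^2+2s|g|-4g^2\le1.25\,s^2<1.14.$$

This completes the proof of (P2).

## III. Stability investigations

### A. Spectral and linear stability

**The imaginary axis.** Fix $x$, and minimize the real form $\Phi$ over $p,j,b$ at fixed $y$ and $W+b$. By (P1) and (P2), the remaining two-variable form has positive diagonal entries. Hence $\Phi+\chi\,y(W+b)$ is positive definite for some real $\chi$. This is a case of Finsler's lemma [21].

It follows that $\Phi>0$ on nonzero complex vectors with $\operatorname{Re}\bar y(W+b)=0$. In view of (17), $\mathcal A$ has no nonzero imaginary eigenvalue.

**Speeds near one.** As $\delta\to0$, we have $d=O(\delta^{3/2})$, $k=O(\delta^2)$ and $|s-\tau|\le\theta(1+o(1))$, uniformly in $x$. Use $\tilde y=y+j$ as a variable in (16), and eliminate $j$. By (35), this costs at most $\theta^2\beta^2/(0.4\delta)=\frac53\beta^2$, up to terms that tend to zero. The remaining form is at least

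$$(1-o(1))\left(p^2+W^2+\tilde y^2+\beta^2/3\right).$$

So $\Phi$ is positive definite for small $\delta$. Then (17) excludes every nonzero eigenvalue with $\operatorname{Re}\lambda\ge0$.

**The rest of the spectrum.** In the variables $(\rho,U)\in L^2_\alpha\times L^2_\alpha$,

$$\mathcal A(\rho,U)=\big(c\rho'+U,\ cU'+(K\rho')'\big).$$

This is a relatively compact perturbation of its limit at spatial infinity. The spectrum of that limit consists of the points $c\mu\pm\mu(1-\mu^2)^{-1/2}$ with $\operatorname{Re}\mu=-\alpha$. The derivative of $\mu(1-\mu^2)^{-1/2}$ is $(1-\mu^2)^{-3/2}$. These points therefore have real part at most

$$-\alpha\left[c-(1-\alpha^2)^{-3/2}\right]<0,$$

where we used $\alpha^2=\delta/6$.

To treat large $|\lambda|$, integrate the equation defining $G$ once. This gives $(K\rho')'=-B_c^2\rho+\mathcal S\rho$, with $\mathcal S:H^{-1}_\alpha\to L^2_\alpha$ bounded. Let $\mathcal A_1$ be $\mathcal A$ with $\mathcal S$ omitted.

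Along characteristics of $\mathcal A_1$, the quantity $B_c^2|\rho|^2+|U|^2$ grows by at most the factor $\exp(2\int|B_c'/B_c|\,dx)$. Hence $\|e^{t\mathcal A_1}\|\lesssim e^{-\alpha ct}$, and the resolvent of $\mathcal A_1$ is bounded for $\operatorname{Re}\lambda\ge-\alpha c/2$. The identity

$$\lambda(\lambda-\mathcal A_1)^{-1}=1+\mathcal A_1(\lambda-\mathcal A_1)^{-1}$$

shows that this resolvent is $O(1/|\lambda|)$ as a map into $H^{-1}_\alpha\times H^{-1}_\alpha$. A Neumann series now bounds $(\lambda-\mathcal A)^{-1}$ for large $|\lambda|$ in this half-plane, locally uniformly in $c$.

Thus the spectrum in a half-plane slightly larger than $\operatorname{Re}\lambda\ge0$ consists of finitely many eigenvalues of finite multiplicity.

**Continuation in the speed.** After conjugation by $e^{\alpha x}$, the operator $\mathcal A/c$ is $\partial_x$ plus a bounded operator that depends continuously on $c$. Its Riesz projections therefore have locally constant rank. No eigenvalue can enter the right half-plane from infinity or through a nonzero imaginary point. None can enter through zero, whose multiplicity is always two. The number of unstable eigenvalues is consequently constant on $(1,2)$, and it vanishes near $c=1$.

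By the Gearhart–Prüss theorem [22], a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator is uniformly bounded on $\operatorname{Re}\lambda>0$. We apply this on the spectral complement of zero and summarize the result.

**Theorem 1.** *Let $1<c<2$. The only spectrum of $\mathcal A$ in $\mathcal X_\alpha$ with $\operatorname{Re}\lambda\ge0$ is the eigenvalue zero. Its Riesz projection $\mathcal P$ has range $\operatorname{span}\{\Psi_c',\partial_c\Psi_c\}$, and for some $\lambda_0>0$,*

$$\|e^{t\mathcal A}(1-\mathcal P)Z\|_\alpha\lesssim e^{-\lambda_0t}\|Z\|_\alpha\qquad(t\ge0). \tag{36}$$

### B. Transport of small solutions

From now on, $\alpha$, $\mathcal A$ and $\mathcal P$ refer to a fixed speed $c_0\in(1,2)$. Let $Z_1$ solve (1) with data of small norm $\epsilon$. Conservation of energy gives $\|Z_1(t)\|\lesssim\epsilon$.

Choose $c_1$ with $(1-\alpha^2)^{-1}<c_1<c_0$. Let $\gamma(t)$ be a path with $\dot\gamma\ge c_1$, and put $\varpi=\operatorname{sech}\alpha(x-\gamma)$. For this solution $q_t=-B^{-1}G(BU_x)$, so the weighted bounds of Sec. II B give

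$$\|\varpi(U-q_{xt})\|_{L^2}\le\|\varpi(1-\partial_x^2)^{-1}U\|_{L^2}+O(\epsilon)\|\varpi U\|_{L^2}\le\left[\frac1{1-\alpha^2}+O(\epsilon)\right]\|\varpi U\|_{L^2}.$$

Also $|\Pi|\le(1+O(\epsilon))|q|$. Inserting these bounds in (7), we find

$$\frac d{dt}\int\big[1+\tanh\alpha(x-\gamma)\big]\mathcal E\,dx\le-\alpha\left[c_1-\frac1{1-\alpha^2}-O(\epsilon)\right]\int\varpi^2\mathcal E\,dx. \tag{37}$$

By (5), $N(t):=\|\varpi Z_1(t)\|$ satisfies $N^2\lesssim\int\varpi^2\mathcal E\,dx$. Therefore

$$\int N^2\,dt\lesssim\epsilon^2. \tag{38}$$

If the path is defined for all $t\ge0$, the weighted energy on the left of (37) tends to zero. To see this, apply (37) along a straight path ending at $\gamma(t)$, with a fixed speed in $((1-\alpha^2)^{-1},c_1)$. Its starting point tends to $+\infty$ with $t$, so its initial weighted energy tends to zero. In particular, $N(t)\to0$.

### C. Nonlinear stability

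Let $\epsilon=\|\Psi(0)-\Psi_{c_0}\|$ be small. Following Mizumachi [20], let $Z_1$ solve (1) with data $\Psi(0)-\Psi_{c_0}$. As long as $\Psi$ stays near the orbit of the wave, $\Psi-Z_1$ solves a linear equation whose coefficients are bounded on $\mathcal X_\alpha$, by (9). It therefore remains in $\mathcal X_\alpha$.

We decompose

$$\Psi(t,\cdot+\gamma(t))=\Psi_{c(t)}+Z_1+Z_2,\qquad\mathcal PZ_2=0,$$

where $Z_1$ is now also written in the moving frame. The implicit function theorem provides $C^1$ functions $c(t)$ and $\gamma(t)$, with $c(0)=c_0$, $\gamma(0)=0$ and $Z_2(0)=0$. We work on the maximal interval on which

$$|c-c_0|+\|Z_2\|+\|Z_2\|_\alpha\le\epsilon_1, \tag{39}$$

where $\epsilon_1$ is small and fixed, and $\epsilon\ll\epsilon_1$.

With $\ell=(\dot\gamma-c)\Psi_c'-\dot c\,\partial_c\Psi_c$, the equation for $Z_2$ is

$$\partial_tZ_2=\frac{\dot\gamma}{c_0}\mathcal AZ_2+\Big(1-\frac{\dot\gamma}{c_0}\Big)\mathcal JH''(\Psi_{c_0})Z_2+\ell+\mathcal R, \tag{40}$$

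$$\mathcal R=\mathcal J\left[H'(\Psi_c+Z_1+Z_2)-H'(\Psi_c)-H'(Z_1)-H''(\Psi_{c_0})Z_2\right].$$

The part $H'(\Psi_c+Z_1)-H'(\Psi_c)-H'(Z_1)$ is an average of $H'''[\Psi_c,Z_1]$. We apply (9) to it with $\varpi_1=e^{\alpha x}\cosh\alpha x$ and $\varpi_2=\operatorname{sech}\alpha x$, which is allowed because $2\alpha<\kappa$. To the rest we apply (9) with $\varpi_1=1$ and $\varpi_2=e^{\alpha x}$. This gives

$$\|\mathcal R\|_\alpha\lesssim N+\epsilon_1\|Z_2\|_\alpha.$$

Applying $\mathcal P$ to (40), we then obtain

$$|\dot c|+|\dot\gamma-c|\lesssim N+\epsilon_1\|Z_2\|_\alpha. \tag{41}$$

In particular, $\dot\gamma\ge c_1$, so (38) applies.

Use $\gamma/c_0$ as the time variable in (40). Duhamel's formula and (36) give, for some $\lambda_1>0$,

$$\|Z_2(t)\|_\alpha\lesssim\int_0^te^{-\lambda_1(t-t')}\left(N+\epsilon_1\|Z_2\|_\alpha\right)dt'. \tag{42}$$

By Young's inequality and (38),

$$\sup_t\|Z_2\|_\alpha^2+\int\|Z_2\|_\alpha^2\,dt\lesssim\epsilon^2. \tag{43}$$

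It remains to control the speed and the unweighted norm. Put $Z=Z_1+Z_2$ and

$$I(t)=H(\Psi_c)+\langle H'(\Psi_c),Z\rangle.$$

Using $\mathcal JH'(\Psi_c)=-c\Psi_c'$, we compute

$$\dot I=-\langle H''(\Psi_c)\ell,Z\rangle+c\,\big\langle\Psi_c',\ H'(\Psi_c+Z)-H'(\Psi_c)-H''(\Psi_c)Z\big\rangle.$$

By (9) and (41), $|\dot I|\lesssim N^2+\|Z_2\|_\alpha^2$. The total variation of $I$ is therefore $O(\epsilon^2)$.

Now $I=H(\Psi_c)+O(N+\|Z_2\|_\alpha)$ and $dH(\Psi_c)/dc>0$, so $|c-c_0|\lesssim\epsilon$. Coercivity of $H''$ and conservation of $H$ give

$$\|Z(t)\|^2\lesssim H(\Psi)-I(t)=H(\Psi(0))-I(0)+O(\epsilon^2)\lesssim\epsilon^2.$$

The left side of (39) is thus $O(\epsilon)$, and the decomposition holds for all $t\ge0$.

Finally, $N\to0$ and (42) imply $\|Z_2\|_\alpha\to0$. Since $I$ converges, $c(t)$ has a limit $c_+$, and (41) gives $\dot\gamma\to c_+$. Together with the decay found in Sec. III B, this proves our main result.

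**Theorem 2.** *For each $c_0\in(1,2)$ there are $\epsilon_0,K_0>0$ with the following property. If $\epsilon=\|\Psi(0)-\Psi_{c_0}\|\le\epsilon_0$, then the solution of (1) is global, and there are a $C^1$ path $\gamma(t)$ and a speed $c_+$ such that*

$$\sup_{t\ge0}\|\Psi(t,\cdot+\gamma(t))-\Psi_{c_0}\|+|c_+-c_0|\le K_0\,\epsilon.$$

*Moreover, as $t\to\infty$, we have $\dot\gamma(t)\to c_+$ and*

$$\left\|(1+\tanh\alpha x)^{1/2}\left[\Psi(t,\cdot+\gamma(t))-\Psi_{c_+}\right]\right\|\to0.$$

Near the wave, the distance in $\mathcal X$ is equivalent to the distance between the pairs $(B,U)$ in $H^1\times L^2$. No spatial decay beyond finite energy is required of the perturbation.

## IV. Conclusions

We have shown that the AA solitary waves are spectrally, orbitally and asymptotically stable throughout their physical range of speeds, as conjectured in Ref. [3]. We have also shown that the Lagrangian model has global solutions in its energy space. The monotonicity of the momentum observed in Ref. [3] enters the proof by fixing the multiplicity of the zero eigenvalue and by controlling the speed. Oscillatory instabilities, which that monotonicity cannot detect, are excluded by the transformed system (14) and the positivity of the form (16).

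Our argument does not address the periodic waves, or the unphysical solitary waves with $c\ge2$. It also leaves open which stronger assumptions on the perturbation keep the density bounded for all time. Since the method does not use integrability, it may be useful for finite-amplitude waves of other two-way models.
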